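# A SHORT PROOF OF THE COUNTING LAW FOR PLANAR RANDOM WALK HOLES

Claude

*Autonomous unpublished manuscript*

Beneš proved that, for small $\delta>0$, a planar simple random walk of $2n$ steps makes about $2\pi n^{\delta}/\log^2(n^\delta)$ holes of area at least $n^{1-\delta}$, and as many lattice holes. We give a short proof that works for every $0<\delta<1$, and in fact down to polylogarithmic areas. Like the original, it transfers Le Gall's theorem on Brownian holes through a coupling. It needs no values of disconnection exponents, no Beurling estimate, no analysis of the holes' boundaries and no variance bound.

**1. Introduction.** Let $S$ be simple random walk on $\mathbb Z^2\subset\mathbb C$, started at $0$ and extended to real times by linear interpolation. For a curve $\gamma$, write $\gamma[s,t]$ for the image of $[s,t]$. A *hole* is a component of $\mathbb C\setminus S[0,2n]$, and its area is its Lebesgue measure. A *lattice hole* is a nearest-neighbor component of $\mathbb Z^2\setminus S[0,2n]$, and its area is its cardinality. Let $\mathcal H_n(A)$ and $\mathcal L_n(A)$ count the holes and the lattice holes of area at least $A$.

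THEOREM 1.1. *There is a constant $\kappa$ such that, if $A=A(n)$ satisfies $A\ge\log^\kappa n$ for large $n$ and $A=o(n)$, then*

$$
\frac{\log^2(n/A)}{n/A}\,\mathcal H_n(A)\xrightarrow{P}2\pi
\qquad\text{and}\qquad
\frac{\log^2(n/A)}{n/A}\,\mathcal L_n(A)\xrightarrow{P}2\pi .
$$

*In particular, for every $0<\delta<1$,*

$$
\frac{\log^2(n^\delta)}{n^\delta}\,\mathcal H_n(n^{1-\delta})\xrightarrow{P}2\pi
\qquad\text{and}\qquad
\frac{\log^2(n^\delta)}{n^\delta}\,\mathcal L_n(n^{1-\delta})\xrightarrow{P}2\pi. \tag{1.1}
$$

The main theorem of Beneš [1], prompted by an observation of Mandelbrot [8], is that (1.1) holds for all sufficiently small $\delta>0$. The proof there covers $\delta<1/60$. Our argument has three steps.

1. If a thin neighborhood of a curve separates two points, then so does an initial piece of the curve together with a *single* small disk at its tip. Brownian motion and random walk are likely to surround that disk soon afterwards, and thereby to separate the points themselves.

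2. Replace the number of holes by $\sum_H\min\{|H|,u\}$, summed over the bounded holes $H$, plus the area of the set that makes them. This quantity increases with the set. By step 1, thickening the path raises it hardly more than running the path a little longer does.

3. Under a coupling, each path lies in a thin neighborhood of the other. Up to a small error, the quantity for the walk is therefore trapped between its values for Brownian motion at two nearby times. These values are close by scaling, and a difference quotient in $u$ recovers the number of holes.

Three ideas are taken from [1]: transferring Le Gall's theorem by a coupling, comparing areas through pairs of points, and showing that near-separation is soon followed by separation. A qualitative relative of the last idea is the absence of Brownian "touchings" in van de Brug, Camia and Lis [2]. The principle that a path passing near a point soon encloses it goes back at least to Mountford [9] and Le Gall [7]. For the Wiener sausage, Honzl [5] extended Le Gall's law to holes polynomially larger than the radius, and Guillaume [4] recently counted all the holes. We use no result from [1, 2, 4, 5]. The simplification comes from the single-disk statement (Lemma 3.2) and from the monotone comparison in steps 2 and 3.

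Section 2 fixes notation and states the three classical theorems that we quote. Sections 3, 4 and 5 carry out the three steps.

**2. Definitions and tools.** The letter $K$ denotes absolute constants that may change from line to line. We write $D(z,R)$ for the closed disk and $|F|$ for the area of a set $F$. For compact $F\subset\mathbb C$, put $F^r=\{z:d(z,F)\le r\}$. Let $C_F(x)$ be the component of $\mathbb C\setminus F$ containing $x$, with $C_F(x)=\varnothing$ if $x\in F$. Let $N_F(v)$ be the number of bounded components of $\mathbb C\setminus F$ of area at least $v$.

We say that $F$ *surrounds* a set if that set misses the unbounded component of $\mathbb C\setminus F$. We say that $F$ *separates* $x$ from $y$ if every path from $x$ to $y$, endpoints included, meets $F$. Equivalently, $y\notin C_F(x)$. A path avoiding $F$ is at positive distance from it, so separation is a closed condition on $(F,x,y)$, with the Hausdorff metric on $F$. This gives the measurability needed for Fubini's theorem below.

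Let $B$ be standard planar Brownian motion started at $0$, and let $W(t)=S(2t)$. **Throughout, $X$ stands for either $B$ or $W$.** A random time $\tau$ is a *stopping time* if, for each $t$, the event $\{\tau\le t\}$ is determined by $(X(s))_{s\le t}$. Put $\bar\tau=\tau$ if $X=B$, and $\bar\tau=\lceil2\tau\rceil/2$ if $X=W$. In both cases the strong Markov property holds at $\bar\tau$, and $|X(\bar\tau)-X(\tau)|\le1$.

THEOREM 2.1 (Le Gall [7], refining Mountford [9]). *Almost surely, $v(\log v)^2N_{B[0,1]}(v)\to2\pi$ as $v\downarrow0$.*

THEOREM 2.2 (Komlós, Major and Tusnády [6]). *The processes $B$ and $W$ can be coupled so that, almost surely, $\sup_{t\le n}|B(t)-W(t)|=O(\log n)$.*

The planar statement follows from the one-dimensional one, because the sum and the difference of the coordinates of $S$ are independent simple random walks on $\mathbb Z$.

THEOREM 2.3 (Eilenberg's criterion [3]; see also [10], Lemmas 61.2 and 62.2). *Let $x\ne y$ lie outside a compact set $F\subset\mathbb C$. Then $F$ does not separate $x$ from $y$ if and only if $z\mapsto(z-x)/(z-y)$ has a continuous logarithm on $F$.*

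**3. From near-separation to separation.** We begin with a standard estimate, for which any positive exponent will do.

LEMMA 3.1. *There are constants $\alpha\in(0,1]$ and $K$ such that the following holds for all $a\ge1$, $b>0$ and stopping times $\tau$. With probability at most $K(a/b)^\alpha$, we have $\tau<\infty$ and some path of diameter at least $b$ meets $D(X(\tau),a)$ while avoiding $X[\tau,\tau+b^2]$.*

PROOF. Fix a polygonal curve in $\{|z|<4\}$ that starts at $0$, goes once around $D(0,3)$ in the annulus $\{3<|z|<4\}$, and closes this circuit by crossing itself transversally. Every curve uniformly close to it surrounds $D(0,3)$, and Brownian motion stays that close with positive probability. By scaling and Donsker's theorem, there are $p\in(0,1)$ and $k_0\ge1$ such that, for all $R\ge6^{k_0}$,

$$
\mathbb P\bigl(X\text{ surrounds }D(0,3R)\text{ before leaving }D(0,4R)\bigr)\ge p. \tag{3.1}
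$$

We may assume $b>4a$ and condition on $\tau<\infty$. Put $z=X(\tau)$ and $R_k=6^ka$, and let $\sigma_k$ be the first time after $\tau$ at which $|X-z|=R_k$. Since $|X(\bar\sigma_k)-z|\le R_k+1$, for $k\ge1$ we have

$$
D(z,a)\subset D(X(\bar\sigma_k),3R_k),\qquad D(X(\bar\sigma_k),4R_k)\subset\{w:|w-z|<R_{k+1}\}.
$$

So for $k\ge k_0$, (3.1) shows that $X[\sigma_k,\sigma_{k+1}]$ surrounds $D(z,a)$ with conditional probability at least $p$, given the path up to time $\bar\sigma_k$.

Let $j$ be the largest integer with $R_j\le\sqrt{ab}$. The probability that $X[\tau,\sigma_j]$ fails to surround $D(z,a)$ is at most $(1-p)^{j-k_0}\le K(a/b)^\alpha$, for a suitable $\alpha\in(0,1]$. The mean exit time satisfies $\mathbb E[\sigma_j-\tau]\le KR_j^2\le Kab$, so $\mathbb P(\sigma_j>\tau+b^2)\le Ka/b$.

Outside these two events, a subset of $X[\tau,\tau+b^2]$ lying in $D(z,\sqrt{ab})$ surrounds $D(z,a)$. A path that avoids this subset and meets $D(z,a)$ has diameter at most $2\sqrt{ab}<b$. □

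A neighborhood of a curve may seal many gaps at once. The next lemma shows that, to separate two given points, it is enough to seal one.

LEMMA 3.2. *Let $\gamma:[0,t]\to\mathbb C$ be continuous, $r>0$ and $x\ne y$. If $\gamma[0,t]^r$ separates $x$ from $y$, then for some $s\in[0,t]$ so does*

$$
\Gamma_s=\gamma[0,s]\cup D(\gamma(s),3r).
$$

PROOF. Suppose that no $\Gamma_s$ separates $x$ from $y$. In particular, none contains $x$ or $y$. By Theorem 2.3, $f(z)=(z-x)/(z-y)$ has a continuous logarithm $h_s$ on each $\Gamma_s$. Normalize all these logarithms to take the same value at $\gamma(0)$.

Let $U_s$ be the open disk of radius $3r/2$ about $\gamma(s)$. If $s\le s'$ and $z\in U_s\cap U_{s'}$, then the segment from $\gamma(s)$ to $z$ lies in both $D(\gamma(s),3r)$ and $D(\gamma(s'),3r)$. Its union with $\gamma[0,s]$ is a connected subset of $\Gamma_s\cap\Gamma_{s'}$ containing $\gamma(0)$ and $z$. On this subset $h_s-h_{s'}$ is continuous with values in $2\pi i\mathbb Z$, so $h_s(z)=h_{s'}(z)$.

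The restrictions $h_s|_{U_s}$ therefore define a continuous logarithm of $f$ on $\bigcup_sU_s\supset\gamma[0,t]^r$. By Theorem 2.3, $\gamma[0,t]^r$ does not separate $x$ from $y$. □

PROPOSITION 3.1. *For $t\ge0$, $r\ge1$ and $0<|x-y|\le b$,*

$$
\mathbb P\bigl(X[0,t]^r\text{ separates }x\text{ from }y\text{, but }X[0,t+b^2]\text{ does not}\bigr)\le K\Bigl(\frac r{|x-y|}\Bigr)^{\alpha}.
$$

PROOF. Let $\tau$ be the first time $s$ at which $X[0,s]\cup D(X(s),3r)$ separates $x$ from $y$. Since separation is a closed condition, this first time is attained when finite, and it is a stopping time.

On the event in question, $\tau\le t$ by Lemma 3.2, and some path from $x$ to $y$ avoids $X[0,\tau+|x-y|^2]$. By the definition of $\tau$, this path meets $D(X(\tau),3r)$. Its diameter is at least $|x-y|$, so Lemma 3.1 gives the bound. □

**4. Comparing truncated areas.** For $u>0$ and compact $F$, define

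$$
g_u(F,x)=\min\Bigl\{1,\frac u{|C_F(x)|}\Bigr\},\qquad G_u(F)=\int_{\mathbb C}g_u(F,x)\,dx,
$$

where $g_u=1$ on $F$ and $g_u=0$ on the unbounded component. Both quantities are nondecreasing in $u$ and in $F$, and $g_u(F,\cdot)$ vanishes outside any disk containing $F$. Integrating over each bounded component $H$ of $\mathbb C\setminus F$ gives

$$
G_u(F)=|F|+\sum_H\min\{|H|,u\}=|F|+\int_0^uN_F(v)\,dv. \tag{4.1}
$$

Running Brownian motion a little longer has little effect on $G_u$.

LEMMA 4.1. *For $u>0$ and $0<s\le t$,*

$$
\mathbb E\bigl[G_u(B[0,t])-G_u(B[0,s])\bigr]\le K(t-s).
$$

PROOF. The function $\psi(v)=\mathbb E[G_v(B[0,1])]$ is nondecreasing and bounded by $\pi\,\mathbb E[\max_{[0,1]}|B|^2]<\infty$. By scaling, the left side equals $t\psi(u/t)-s\psi(u/s)$, which is at most $(t-s)\psi(u/s)$. □

We now compare thickening a path with running it longer.

PROPOSITION 4.1. *Let $t\ge0$, $r\ge1$, $\lambda\ge1$ and $u\ge r^2\lambda^{8/\alpha}$. Put $F=X[0,t]^r$ and $F'=X[0,t+\lambda^4u]$. Then, for every $x\in\mathbb C$,*

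$$
\mathbb E\bigl[(g_u(F,x)-g_u(F',x))^+\bigr]\le K\lambda^{-\alpha}.
$$

PROOF. Let $Y\in[0,1]$ be the variable inside the expectation. Put $a=\lambda\sqrt u$ and $b=\lambda^2\sqrt u$, so that $r\le a$ and $F'=X[0,t+b^2]$. Let $\sigma$ be the hitting time of $D(x,2a)$ by $X$. There are three cases.

*Case* (i): $\sigma>t$. Then $F$ misses $D(x,a)$, so $Y\le u/(\pi a^2)\le\lambda^{-\alpha}$.

*Case* (ii): $\sigma\le t$ and $C_{F'}(x)\not\subset D(x,b)$. Then a path of diameter at least $b$ starts at $x\in D(X(\sigma),2a)$ and avoids $X[\sigma,\sigma+b^2]$. By Lemma 3.1, this case has probability at most $K\lambda^{-\alpha}$.

*Case* (iii): $\sigma\le t$ and $C_{F'}(x)\subset D(x,b)$. The function $v\mapsto\min\{1,u/v\}$ is nonincreasing and $(1/u)$-Lipschitz, so

$$
Y\le u^{-1}\bigl|\{y\in D(x,b):y\in C_{F'}(x),\ y\notin C_F(x)\}\bigr|.
$$

By Fubini's theorem and Proposition 3.1, the right side has expectation at most

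$$
\frac Ku\int_{D(x,b)}\Bigl(\frac r{|x-y|}\Bigr)^\alpha dy
\le K\,\frac{b^2}u\Bigl(\frac rb\Bigr)^\alpha
=K\lambda^{4-2\alpha}\Bigl(\frac r{\sqrt u}\Bigr)^\alpha
\le K\lambda^{-\alpha}.
$$

Adding the three contributions proves the proposition. □

**5. Main results.** The two kinds of holes can be treated together. Let $Q_n$ be the union of the closed, axis-parallel unit squares centered at $S(0),\dots,S(2n)$. Its complement consists of the open unit squares centered at unvisited sites, the open edges shared by two such squares, and the corners shared by four. Hence the components of $\mathbb C\setminus Q_n$ correspond bijectively to the lattice holes, with area equal to cardinality. Counting the unbounded component, we obtain

$$
\mathcal H_n(A)=1+N_{S[0,2n]}(A),\qquad \mathcal L_n(A)=1+N_{Q_n}(A). \tag{5.1}
$$

Let $F_n$ denote either $S[0,2n]$ or $Q_n$. All we use about it is that

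$$
W[0,n]\subset F_n\subset W[0,n]^1. \tag{5.2}
$$

Take $\kappa=5+40/\alpha^2$, let $A$ be as in Theorem 1.1, and put $L=\log(n/A)$. Then $L\to\infty$, and $L\le\log n$ for large $n$.

PROPOSITION 5.1. *Under the coupling of Theorem 2.2, for every fixed $c>0$,*

$$
\frac{L^2}n\bigl(G_{cA}(F_n)-G_{cA}(B[0,n])\bigr)\xrightarrow{P}0 .
$$

PROOF. Set

$$
u=cA,\qquad r=\log^2n,\qquad\lambda=L^{5/\alpha},\qquad m=\lambda^4u,\qquad D_n=D(0,L\sqrt n).
$$

By the choice of $\kappa$, we have $u\ge r^2\lambda^{8/\alpha}$ for large $n$. Also, $m=cnL^{20/\alpha}e^{-L}=o(n/L^2)$. Define the nonnegative random variables

$$
\begin{aligned}
\Delta_1&=\int_{D_n}\bigl(g_u(B[0,n]^r,x)-g_u(B[0,n+m],x)\bigr)^+dx,\\
\Delta_2&=\int_{D_n}\bigl(g_u(W[0,n-m]^r,x)-g_u(W[0,n],x)\bigr)^+dx,\\
\Delta_3&=G_u(B[0,n+m])-G_u(B[0,n-m]).
\end{aligned}
$$

Proposition 4.1 and Lemma 4.1 give

$$
\mathbb E[\Delta_1+\Delta_2+\Delta_3]\le KnL^2\lambda^{-\alpha}+Km=KnL^{-3}+Km=o(n/L^2). \tag{5.3}
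$$

With probability tending to $1$, we have both $\sup_{t\le n}|B(t)-W(t)|\le r-1$ and $B[0,n]^{2r}\subset D_n$. On this event, by (5.2),

$$
F_n\subset B[0,n]^r\subset D_n,\qquad B[0,n-m]\subset W[0,n-m]^r\subset D_n .
$$

Monotonicity of $G_u$ then yields

$$
\begin{aligned}
G_u(F_n)&\le G_u(B[0,n]^r)\le G_u(B[0,n+m])+\Delta_1,\\
G_u(F_n)&\ge G_u(W[0,n])\ge G_u(W[0,n-m]^r)-\Delta_2\ge G_u(B[0,n-m])-\Delta_2 .
\end{aligned}
$$

Since $G_u(B[0,n])$ lies between $G_u(B[0,n-m])$ and $G_u(B[0,n+m])$, it differs from $G_u(F_n)$ by at most $\Delta_1+\Delta_2+\Delta_3$. Markov's inequality and (5.3) finish the proof. □

PROOF OF THEOREM 1.1. Fix $0<c<c'$. By scaling and Theorem 2.1,

$$
\frac{L^2}n\int_{cA}^{c'A}N_{B[0,n]}(v)\,dv
\;\overset{d}{=}\;L^2\int_{ce^{-L}}^{c'e^{-L}}N_{B[0,1]}(v)\,dv
\;\xrightarrow{P}\;2\pi\log\frac{c'}c .
$$

By (4.1), $\int_{cA}^{c'A}N_F(v)\,dv=G_{c'A}(F)-G_{cA}(F)$ for every compact $F$. Proposition 5.1 therefore gives

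$$
\frac{L^2}n\int_{cA}^{c'A}N_{F_n}(v)\,dv\xrightarrow{P}2\pi\log\frac{c'}c. \tag{5.4}
$$

Since $N_{F_n}$ is nonincreasing, for $0<\varepsilon<1$ we have

$$
\frac{L^2}{\varepsilon n}\int_A^{(1+\varepsilon)A}N_{F_n}(v)\,dv
\;\le\;\frac{AL^2}n\,N_{F_n}(A)
\;\le\;\frac{L^2}{\varepsilon n}\int_{(1-\varepsilon)A}^AN_{F_n}(v)\,dv .
$$

By (5.4), the outer terms converge in probability to $2\pi\varepsilon^{-1}\log(1+\varepsilon)$ and $-2\pi\varepsilon^{-1}\log(1-\varepsilon)$. Both limits tend to $2\pi$ as $\varepsilon\downarrow0$, so the middle term converges in probability to $2\pi$. As $AL^2/n=L^2e^{-L}\to0$, the theorem follows from (5.1). □

REMARK. The strength of Theorem 2.2 matters only for the range of $A$. The Skorokhod embedding used in [1] has error at most $n^{1/4}\log^2n$ with probability tending to $1$. With that coupling and $r=1+n^{1/4}\log^2n$, the same proof gives (1.1) for all $0<\delta<1/2$, which already contains the theorem of [1].
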